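\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rm}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Tb}{\mathbf{T}}
\newcommand{\Kb}{\mathbf{K}}
\newcommand{\Wb}{\mathbf{W}}
\newcommand{\Mb}{\mathbf{M}}
\newcommand{\Db}{\mathbf{D}}
\newcommand{\Pb}{\mathbf{\Pi}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

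\begin{document}
\title{The radiation theory of non-radial solutions to 3D energy critical wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the solutions of a 3-dimensional energy critical wave equation that approach a given free wave in the region $\{|x|>|t|+R\}$ as $t\to\pm\infty$. R. Shen proved that in the radial case they form a one-parameter family. We assume neither symmetry nor smallness. For every $R\geq 0$, the characteristic number of the radial theory becomes a function in $L^2(\Sp)$, and every such function occurs when $R$ is allowed to be large. If $R=0$, the solutions are determined by their asymptotics at spatial infinity: the difference of two distinct solutions has a nonzero homogeneous leading term of finite order, and the solution set is locally finite-dimensional. If $R>0$, this uniqueness is false, even for arbitrarily small perturbations of the focusing nonlinearity $u^5$. The main tool is a uniform $L^{4/3}$--$L^4$ Carleman estimate outside the light cone.
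\end{abstract}

\section{Introduction}

\subsection{Background}

We consider real-valued solutions to
\[
 \left\{\begin{array}{ll} \partial_t^2 u - \Delta u = F(x,t,u), & (x,t) \in \Rm^3\times \Rm; \\ (u,u_t)|_{t=0} = (u_0,u_1)\in \dot{H}^1\times L^2(\Rm^3), & \end{array} \right.\qquad (CP1)
\]
where $F$ is energy critical, for example $F=\pm u^5$. Fix a free wave $w_L$ of finite energy and a radius $R\geq 0$. The problem is to describe all solutions with
\begin{equation}\label{equiv}
 \lim_{t\to\pm\infty}\int_{|x|>|t|+R}|\nabla_{t,x}(u-w_L)|^2\,dx=0 .
\end{equation}
When $w_L=0$ these are the non-radiative solutions. Their classification is the key step of the channel of energy method of Duyckaerts--Kenig--Merle \cite{se}.

Shen \cite[Theorem 1.1]{shen} solved this problem when $F$, $w_L$ and $u$ are radial. His theorem has three parts. First, two solutions satisfying \eqref{equiv} differ near spatial infinity by $\alpha|x|^{-1}$ to leading order; $\alpha$ is called the characteristic number. Second, every $\alpha\in\Rm$ occurs if $R$ is large enough. Third, $\alpha$ determines the solution in its whole domain. Radial non-radiative solutions in all dimensions are classified by Collot--Duyckaerts--Kenig--Merle \cite{cdkm}.

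Much less is known without symmetry. For $F=\pm u^5$, C\^ote--Laurent \cite{cl2} proved that the small non-radiative solutions form a manifold, and they asked for a description of these solutions by their behaviour at infinity. Li--Shen--Wang--Wei \cite{lsww} obtained decay estimates for non-radiative solutions. Alexakis--Schlue--Shao \cite{ass} and Alexakis--Shao \cite{as} proved uniqueness from infinity for regular waves, under pointwise conditions on the wave and on the potential. In the energy space, Lei--Ren--Yang \cite{lry} showed that a nontrivial compactly supported perturbation of zero, or of a travelling wave, radiates outside every \emph{wider} cone $\{|x|>|t|-\eps\}$. They left the range $R\geq0$ open and identified the failure of pseudoconvexity as the obstacle. The recent rigidity theorem of Chen--Holmer--Shen \cite{chs} concerns solutions with the compactness property. That hypothesis involves the solution in the whole space, while \eqref{equiv} involves a single exterior region.

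\subsection{Basic conceptions}

\paragraph{Assumption} Our only assumption is that $F$ is measurable and satisfies, for some $\gamma>0$,
\[
 |F(x,t,u)| \leq \gamma |u|^5,\qquad |F(x,t,u)-F(x,t,v)| \leq \gamma |u-v|(|u|^4+|v|^4). \qquad (A)
\]
This is condition (A2) of \cite{shen}. We often write $F(u)$ for $F(x,t,u)$.

\paragraph{Notations} Let $\Box=\partial_t^2-\Delta$, $X=(x,t)$ and $\langle X,X'\rangle=x\cdot x'-tt'$. The region $\Omega_R=\{|x|>|t|+R\}$ has characteristic function $\chi_R$. In $\Omega_0$ we use the Lorentzian distance and the shells
\[
 \rho=(|x|^2-t^2)^{1/2},\qquad S_k=\{X\in\Omega_0: 2^k\leq\rho<2^{k+1}\},\quad k\in\mathbb Z .
\]
We put $Y(I)=L^5(I;L^{10}(\Rm^3))$, $Y=Y(\Rm)$, $\Hc=\dot H^1\times L^2(\Rm^3)$, $\vec u=(u,u_t)$ and
\[
 \|(u_0,u_1)\|_{\Hc_r}^2=\int_{|x|>r}(|\nabla u_0|^2+|u_1|^2)\,dx .
\]
Free waves have finite energy unless we say otherwise. The Legendre polynomials are denoted by $P_\ell$, and their derivatives by $P_\ell^{(n)}$.

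\paragraph{Asymptotically equivalent solutions} We follow \cite{shen}. A function $u$ on $\Omega_R$ is an \emph{exterior solution} with data $(u_0,u_1)\in\Hc$ if $\chi_Ru\in Y(I)$ for all bounded intervals $I$, and $u$ agrees in $\Omega_R$ with the solution of $\Box\tilde u=\chi_RF(u)$ with these data. The function $\tilde u$ is the \emph{global extension} of $u$ and is also denoted by $u$. We write $\Ac_R(w_L)$ for the set of exterior solutions in $\Omega_R$ that satisfy \eqref{equiv}. On $\Ac_0(w_L)$ we use the $\Hc$ distance between the initial data.

\paragraph{Homogeneous waves} For $|p|\leq 1$ let $\Mb_p\alpha(\theta)$ be the mean of $\alpha$ over the circle $\{\omega\in\Sp:\omega\cdot\theta=p\}$. The operator $\Mb_p$ multiplies spherical harmonics of degree $\ell$ by $P_\ell(p)$. For $\alpha\in L^2(\Sp)$ define
\[
 \Wb\alpha(x,t)=\frac1{2\pi}\int_{\Sp}\delta(x\cdot\omega+t)\,\alpha(\omega)\,d\omega
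 =\frac{\chi_0(x,t)}{|x|}\,\Mb_{-t/|x|}\alpha\Big(\frac{x}{|x|}\Big).
\]
This is a solution of $\Box w=0$, of infinite energy if $\alpha\neq0$, and it is homogeneous of degree $-1$. If $\alpha$ is constant, it equals $\alpha|x|^{-1}$ in $\Omega_0$. The norm $\|\Wb\alpha\|_{L^4(S_k)}$ does not depend on $k$, and we will see that it is finite.

\subsection{Goal and main results}

Our goal is to decide which of the three parts of Shen's theorem survive without symmetry. The first two survive for every $R$.

\begin{theorem}[Characteristic function]\label{main1}
Assume (A), and let $w_L$ be a free wave.
\begin{itemize}
\item[(a)] If $R\geq0$ and $u,v\in\Ac_R(w_L)$, there is a unique $\alpha=\alpha(u,v)\in L^2(\Sp)$ such that
\[
 \lim_{k\to+\infty}\|u-v-\Wb\alpha\|_{L^4(S_k\cap\Omega_R)}=0 .
\]
\item[(b)] The set $\Ac_R(w_L)$ is nonempty for large $R$. Given $v\in\Ac_R(w_L)$ and $\alpha\in L^2(\Sp)$, there are $R'\geq R$ and $u\in\Ac_{R'}(w_L)$ with $\alpha(u,v)=\alpha$.
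\end{itemize}
\end{theorem}

For radial solutions $\alpha(u,v)$ is a constant, namely Shen's characteristic number. The third part, uniqueness, holds when $R=0$ once the terms of higher order are taken into account.

\begin{theorem}[Classification for $R=0$]\label{main2}
Assume (A), and let $w_L$ be a free wave.
\begin{itemize}
\item[(a)] If $u,v\in\Ac_0(w_L)$ and $u\neq v$, there are a unique integer $n\geq0$ and a unique nonzero solution $\Psi\in L^4(S_0)$ of $\Box\Psi=0$ in $\Omega_0$, homogeneous of degree $-n-1$, such that
\[
 \lim_{k\to+\infty}2^{nk}\|u-v-\Psi\|_{L^4(S_k)}=0 .
\]
The expansion of $\Psi$ in spherical harmonics is
\begin{equation}\label{Psi}
 \Psi=\sum_{\ell\geq n}|x|^{-n-1}P_\ell^{(n)}\Big(\frac{-t}{|x|}\Big)\,\alpha_{n,\ell}\Big(\frac x{|x|}\Big),
\end{equation}
where $\alpha_{n,\ell}$ is a spherical harmonic of degree $\ell$. We call $n$ the \emph{order} of $u-v$.
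\item[(b)] Every point of $\Ac_0(w_L)$ has a neighbourhood $\mathcal U$ in $\Ac_0(w_L)$ with two properties. The order of $u-v$ is bounded over all distinct $u,v\in\mathcal U$, and $\mathcal U$ is bi-Lipschitz equivalent to a subset of a finite-dimensional Euclidean space.
\end{itemize}
\end{theorem}

\begin{remark}
The coefficients of the $\alpha_{n,\ell}$ are the non-radial characteristic numbers. Those of order $n$ are defined when those of lower order vanish, and $u=v$ if all of them vanish. In the radial case only $n=\ell=0$ can occur in \eqref{Psi}, which explains why one number is enough there. In general, higher orders do occur. For $F=u^5$ the ground state $U=(1+|x|^2/3)^{-1/2}$ and its translates lie in $\Ac_0(0)$, and $U(\cdot-a)-U$ has order $1$ for $a\neq0$.
\end{remark}

\begin{corollary}\label{maincor}
If $u,v\in\Ac_0(w_L)$ and $u-v$ has order $n$, then
\[
 \liminf_{r\to+\infty}r^{n+1/2}\|\vec u(0)-\vec v(0)\|_{\Hc_r}>0 .
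\]
In particular, let $F=u^5$, let $Q$ be zero or a finite-energy travelling wave with speed less than $1$, and let $u\neq Q$ be a global solution with $\|\vec u(0)-\vec Q(0)\|_{\Hc_r}=O(r^{-N})$ for every $N$. Then $\|\vec u(t)\|_{\Hc_{|t|}}$ has a positive lower bound for all $t\geq0$ or for all $t\leq0$.
\end{corollary}

In dimension 3 this reaches the endpoint $R=0$ left open in \cite{lry}, and it replaces compact support by rapid decay. The last theorem shows that, under (A), the restriction $R=0$ is sharp.

\begin{theorem}[Non-uniqueness for $R>0$]\label{main3}
Let $R,\gamma_1>0$ and let $\eps:[0,\infty)\to(0,\infty)$ be continuous. There are a smooth function $F_1$, satisfying (A) with constant $\gamma_1$, and functions $w_m\in C_c^\infty(\Rm^4)$, $m\geq1$, with disjoint supports, such that $w_m\not\equiv0$ in $\Omega_{mR}$ and the following holds for $F=u^5+F_1$. For every sequence $c_m\in[-1,1]$,
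\[
 u=U+\sum_{m\geq1}c_mw_m\in\Ac_R(0)\qquad\hbox{and}\qquad |u-U|\leq\eps(|x|).
\]
\end{theorem}

\begin{remark}
If finitely many $c_m$ are nonzero, we obtain distinct elements of $\Ac_R(0)$ that agree outside a bounded set. So continuation from $\Omega_{R'}$ into $\Omega_R$ is not unique. If infinitely many are nonzero, we obtain solutions that approach $U$ at any prescribed rate but differ from $U$ in every $\Omega_{R'}$. So an expansion at infinity cannot determine even the germ of a solution.
\end{remark}

\begin{remark}
Two questions remain open. The perturbation $F_1$ depends on $(x,t)$, and we do not know whether uniqueness fails for $R>0$ when $F$ is exactly $\pm u^5$. We also do not determine which characteristic numbers occur for $R=0$. In particular we do not claim that $\Ac_0(0)$ consists of travelling waves when $F=u^5$.
\end{remark}

\subsection{Ideas and main tools}

The difference $w=u-v$ solves $\Box w=Vw$, where $V$ has the size of $u^4+v^4$ and so lies in $L^2(\Rm^4)$. The natural norm for $w$ is therefore $L^4$ rather than the energy. We construct explicit right inverses $\Kb_n$ of $\Box$ in $\Omega_0$ and prove
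\begin{equation}\label{carleman}
 \|\rho^{n-1/2}\Kb_nh\|_{L^4(\Omega_0)}\leq C_0\|\rho^{n-1/2}h\|_{L^{4/3}(\Omega_0)},\qquad n\geq1,
\end{equation}
with $C_0$ independent of $n$. The operator $\Kb_0$ produces the non-radiative solution of $\Box w=h$, and each difference $\Kb_n-\Kb_{n+1}$ produces a homogeneous wave. So either a homogeneous term appears at some step, or $w$ decays fast enough for \eqref{carleman} to force $w=0$.

The estimate \eqref{carleman} is a Lorentzian counterpart of the inequality of Jerison--Kenig \cite{jk}. Its exponents are those of Kenig--Ruiz--Sogge \cite{krs}, and its weight is the one used by Alexakis--Shao \cite{as} in $L^2$. The level sets of $\rho$ are not strongly pseudoconvex, so the general $L^p$ Carleman estimates used in \cite{lry} do not apply. Instead we bound the kernel pointwise, as Sawyer \cite{sawyer} did for the Laplacian in low dimensions. The kernel is computed from the resolvent on de Sitter space, a classical object (see Faraut \cite{faraut}). The idea of summing the potential over dyadic regions is taken from \cite{shen}.

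If $R>0$, a light ray can enter and leave $\Omega_R$ in finite time. We build a solution supported in a tube around such a ray by the method of Alinhac--Baouendi \cite{ab}; see also Guisset--Shao \cite{gs}. Those constructions give complex potentials, and a real local example was recently found by Liao--L\"u--Zhang \cite{llz}. We need a real example that is localized in all directions, and we give a direct construction.

\subsection{Structure of this work}

Section 2 collects preliminary results, and Section 3 proves the decay of solutions over the shells. The operators $\Kb_n$ are studied in Section 4. Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in Sections 5, 6 and 7.

\section{Preliminary Results}

\subsection{Strichartz estimates}

If $\Box u=h$, then (see \cite{gv})
\begin{equation}\label{str}
 \sup_t\|\vec u(t)\|_{\Hc}+\|u\|_Y+\|u\|_{L^8(\Rm^4)}\lesssim\|\vec u(0)\|_\Hc+\|h\|_{L^1L^2}.
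\end{equation}
The positive measure $E=(2\pi)^{-1}\delta(\langle X,X\rangle)$ is the sum of the forward and backward fundamental solutions of $\Box$. For free waves $u$ and arbitrary $h$ we have (see \cite{str77})
\begin{equation}\label{str4}
 \|u\|_{L^4(\Rm^4)}\lesssim\|\vec u(0)\|_{\dot H^{1/2}\times\dot H^{-1/2}},\qquad \|E*h\|_{L^4(\Rm^4)}\lesssim\|h\|_{L^{4/3}(\Rm^4)} .
\end{equation}
If we replace data $(u_0,u_1)$ by $(u_0(r^2x/|x|^2),0)$ in the ball $\{|x|<r\}$, the new data have norm at most $2\|(u_0,u_1)\|_{\Hc_r}$. Finite speed of propagation then gives, on any interval $I\ni0$,
\begin{equation}\label{strext}
 \sup_{t\in I}\|\vec u(t)\|_{\Hc_{r+|t|}}+\|\chi_ru\|_{Y(I)}\lesssim\|\vec u(0)\|_{\Hc_r}+\|\chi_rh\|_{L^1(I;L^2)}.
\end{equation}

\subsection{Radiation fields of free waves}

We use the following form of Friedlander's theory; see \cite{friedlander,dkm3,cl1,lsw}.

\begin{theorem}[Radiation field]\label{radiation}
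The formula
\[
 u(x,t)=\frac1{2\pi}\int_{\Sp}G(x\cdot\omega+t,\omega)\,d\omega
\]
is a bijection between profiles $G\in L^2(\Rm\times\Sp)$ and free waves, and $\|\vec u(0)\|_\Hc^2=2\|G\|_{L^2}^2$. For $R\geq0$,
\[
 \lim_{t\to\mp\infty}\|\vec u(t)\|_{\Hc_{|t|+R}}^2=2\int_{\pm s>R}\int_{\Sp}|G(s,\omega)|^2\,d\omega\,ds .
\]
For data in $C_c^\infty$ we have $G=-(4\pi)^{-1}\partial_s(\partial_s\mathcal Ru_0+\mathcal Ru_1)$, where $\mathcal R$ is the Radon transform.
\end{theorem}

Translation in $t$ corresponds to translation in $s$. Hence $\|\vec u(0)\|_{\dot H^{1/2}\times\dot H^{-1/2}}\simeq\||\partial_s|^{-1/2}G\|_{L^2}$. For compactly supported $G$ we can also write
\begin{equation}\label{superpose}
 u(x,t)=\int_\Rm\Wb[G(s,\cdot)](x,t-s)\,ds .
\end{equation}

\subsection{Non-radiative solutions of the inhomogeneous equation}

A similar operator to the one below is used in \cite{cl2}. Given $h\in L^1L^2$, let $w_{\rm ret}$ solve $\Box w_{\rm ret}=h$ with zero data at $t=-\infty$. As $t\to+\infty$ it approaches a free wave in $\Hc$; call the profile of that wave $G_h$. We define $\Tb h$ as $w_{\rm ret}$ minus the free wave with profile $\one_{s<0}G_h$.

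\begin{lemma}\label{Tlemma}
We have $\Box\Tb h=h$ and $\sup_t\|(\Tb h,\partial_t\Tb h)\|_\Hc\lesssim\|h\|_{L^1L^2}$. The energy of $\Tb h$ in $\{|x|>|t|\}$ tends to zero as $t\to\pm\infty$. If $\Box w=h$, $\vec w(0)\in\Hc$ and $\|\vec w(t)\|_{\Hc_{|t|+R}}\to0$ as $t\to\pm\infty$, then $w-\Tb h$ is a free wave whose profile is supported in $\{|s|\leq R\}$. In particular $w=\Tb h$ if $R=0$.
\end{lemma}
\begin{proof}
The energy inequality gives the bound. The function $\Tb h$ approaches the free wave with profile $\one_{s>0}G_h$ as $t\to+\infty$, and the one with profile $-\one_{s<0}G_h$ as $t\to-\infty$. The other claims now follow from Theorem \ref{radiation}.
\end{proof}

\subsection{Technical lemma}

The next bound is classical (compare \cite{str70,oberlin}). We recall its proof.

\begin{lemma}\label{flat}
Convolution with $\big|\eta^2-|a|^2\big|^{-3/4}$, $(\eta,a)\in\Rm\times\Rm^2$, maps $L^{4/3}(\Rm^3)$ to $L^4(\Rm^3)$.
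\end{lemma}
\begin{proof}
We first show that convolution with $|1-|a|^2|^{-3/4}$ maps $L^{4/3}(\Rm^2)$ to $L^4(\Rm^2)$. Let $\beta$ be a smooth radial cut-off to a neighbourhood of the unit circle. The part of the kernel multiplied by $1-\beta$ is in $L^2$, so Young's inequality applies to it. For the rest, consider the analytic families $\beta(a)\,(\pm(1-|a|^2))_+^{\zeta}/\Gamma(\zeta+1)$. They are bounded functions when $\Re\zeta=0$. By stationary phase their Fourier transforms are bounded when $\Re\zeta=-3/2$. The bounds grow at most exponentially in $\Im\zeta$, and Stein's interpolation theorem gives the claim at $\zeta=-3/4$.

By scaling, the operator in the variable $a$ has norm $C|\eta|^{-1/2}$ for fixed $\eta$. The Hardy--Littlewood--Sobolev inequality in $\eta$ finishes the proof.
\end{proof}

\section{Decay of Solutions}

\subsection{Decay of linear waves}

\begin{lemma}\label{shell}
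If $\Box u=h$, then $\big(\sum_k\|u\|_{L^8(S_k)}^2\big)^{1/2}\lesssim\|\vec u(0)\|_\Hc+\|h\|_{L^1L^2}$.
\end{lemma}
\begin{proof}
By Duhamel's formula and Minkowski's inequality we may assume $h=0$. Let $\mathbf S$ map data in $\Hc$ to free waves. Then $\mathbf S\mathbf S^*$ is space-time convolution with the kernel of $\cos(t\sqrt{-\Delta})(-\Delta)^{-1}$. This kernel is $\one_{|x|>|t|}/(4\pi|x|)$, which is at most $C|X|^{-1}$ with $|X|$ the Euclidean norm of $\Rm^4$.

By the theorem of Muckenhoupt--Wheeden \cite{mw}, $\|\varpi\,(|X|^{-1}*f)\|_{L^8}\lesssim\|\varpi f\|_{L^{8/7}}$ whenever the product of the means of $\varpi^8$ and $\varpi^{-8}$ over cubes is bounded. A polynomial $P$ of degree two satisfies
\[
 \frac1{|Q|}\int_Q|P|^{-1/4}\lesssim\Big(\sup_Q|P|\Big)^{-1/4}
\]
on every cube $Q$; see \cite{rs}. So we may take $\varpi=|\langle X,X\rangle|^{\pm1/32}$. It follows that $\one_{S_k}\mathbf S\mathbf S^*\one_{S_j}$ has norm $O(2^{-|k-j|/16})$ from $L^{8/7}$ to $L^8$. Thus, for $f$ supported in $\Omega_0$,
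\[
 \|\mathbf S^*f\|_\Hc^2\lesssim\sum_{j,k}2^{-|k-j|/16}\|f\|_{L^{8/7}(S_j)}\|f\|_{L^{8/7}(S_k)}\lesssim\sum_k\|f\|_{L^{8/7}(S_k)}^2 .
\]
The lemma is the dual statement.
\end{proof}

For functions on $\Omega_0$, extended by zero, and integers $n\geq0$, we introduce the norms
\begin{align*}
 \|u\|_{\Ec}&=\|u\|_Y+\Big(\sum_k\|u\|_{L^8(S_k)}^4\Big)^{1/4};&
 \|V\|_\Vc&=\|V\|_{L^{5/4}L^{5/2}}+\sum_k\|V\|_{L^2(S_k)};\\
 \|w\|_{\Xc_n}&=\sup_k2^{nk}\|w\|_{L^4(S_k)};&
 \|h\|_{\Nc_n}&=\sum_k2^{nk}\|h\|_{L^{4/3}(S_k)} .
\end{align*}
By \eqref{str} and Lemma \ref{shell}, $\|u\|_\Ec\lesssim\|\vec u(0)\|_\Hc+\|\Box u\|_{L^1L^2}$. H\"older's inequality gives
\begin{equation}\label{holder}
 \|u^4\|_\Vc\lesssim\|u\|_\Ec^4,\qquad \|Vw\|_{L^1L^2}\leq\|V\|_\Vc\|w\|_Y,\qquad\|Vw\|_{\Nc_n}\leq\|V\|_\Vc\|w\|_{\Xc_n}.
\end{equation}

\subsection{Decay of nonlinear solutions}

\begin{lemma}\label{potential}
If $u\in\Ac_R(w_L)$, then $\chi_RF(u)\in L^1L^2$ and $u\in\Ec$. If also $v\in\Ac_R(w_L)$, then $w=u-v$ satisfies
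\begin{equation}\label{diffeq}
 w=w^L+\Tb(Vw),\qquad V\in\Vc,\qquad |V|\leq\gamma\chi_R(u^4+v^4),
\end{equation}
where $w^L$ is a free wave whose profile is supported in $\{|s|\leq R\}$.
\end{lemma}
\begin{proof}
Given $\eps>0$, choose $T$ so large that $\|\vec u(T)-\vec w_L(T)\|_{\Hc_{T+R}}+\|w_L\|_{Y([T,\infty))}\leq\eps$. We apply \eqref{strext} to $u-w_L$, starting from time $T$, and obtain
\[
 \|\chi_Ru\|_{Y([T,T'])}\lesssim\eps+\gamma\|\chi_Ru\|_{Y([T,T'])}^5,\qquad T'>T .
\]
For small $\eps$ a continuity argument bounds the left side uniformly in $T'$. Negative times are treated in the same way. So $\chi_Ru\in Y$, $\chi_RF(u)\in L^1L^2$ and $u\in\Ec$. Finally let $V=\chi_R(F(u)-F(v))/(u-v)$, with $V=0$ where $u=v$, and use \eqref{holder} and Lemma \ref{Tlemma}.
\end{proof}

\section{Green Operators Outside the Light Cone}

We first solve the wave equation in $\Omega_0$ by separation of variables and estimate the resulting kernels. We then identify the first of these operators with $\Tb$.

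\subsection{Polar coordinates}

Write $X=e^\sigma z$, where $\sigma=\log\rho$ and $z$ lies in the de Sitter space $\Sigma=\{\langle z,z\rangle=1\}$. With $z=(\theta\cosh y,\sinh y)$ we have $dX=\rho^4\,d\sigma\,dz$ and $dz=\cosh^2y\,dy\,d\theta$. Put $\phi=\rho w$ and $H=\rho^3h$. Then $\Box w=h$ becomes
\[
 (A-\partial_\sigma^2)\phi=H,\qquad A=\partial_y^2+2\tanh y\,\partial_y-\frac{\Delta_{\Sp}}{\cosh^2y}+1 .
\]
The norms $\|w\|_{L^4}$, $\|h\|_{L^{4/3}}$, $\|V\|_{L^2}$ on $\Omega_0$ equal the norms $\|\phi\|_{L^4}$, $\|H\|_{L^{4/3}}$, $\|\rho^2V\|_{L^2}$ on $\Rm\times\Sigma$.

If $\Upsilon$ is a spherical harmonic of degree $\ell$, then
\[
 A\Big(\frac{f(y)\Upsilon(\theta)}{\cosh y}\Big)=\frac{(A_\ell f)(y)\Upsilon(\theta)}{\cosh y},\qquad A_\ell=\partial_y^2+\frac{\ell(\ell+1)}{\cosh^2y}.
\]
We recall the standard facts on the P\"oschl--Teller operator $A_\ell$ on $L^2(\Rm)$. Its spectrum is $(-\infty,0]\cup\{n^2:1\leq n\leq\ell\}$. The eigenvalue $n^2$ is simple, with eigenfunction $(\cosh y)^{-n}P_\ell^{(n)}(\tanh y)$. For $\Re\lambda>0$, the solution of $A_\ell f=\lambda^2f$ that decays as $y\to\pm\infty$ is $e^{\mp\lambda y}$ times a polynomial in $\tanh y$, with coefficients holomorphic in $\lambda$.

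We also need flat coordinates $(\eta,a)\in(\Rm\setminus\{0\})\times\Rm^2$. For $z=(z_1,z_2,z_3,z_0)$ they are defined by $(z_1,z_2)=a/\eta$ and $z_3+z_0=1/\eta$, and they cover $\Sigma$ up to a null set. Throughout this section $Z=\langle z,z'\rangle$. Direct computation gives
\begin{equation}\label{chart}
 dz=\frac{d\eta\,da}{|\eta|^3},\qquad 2(Z-1)=\frac{(\eta-\eta')^2-|a-a'|^2}{\eta\eta'},
\end{equation}
and, for $\eta>0$,
\begin{equation}\label{conf}
 (A-\tfrac14)(\eta^{1/2}f)=\eta^{5/2}(\partial_\eta^2-\Delta_a)f .
\end{equation}

\begin{lemma}\label{positive}
The kernel $|1-Z^2|^{-3/4}$ defines a bounded operator from $L^{4/3}(\Sigma)$ to $L^4(\Sigma)$.
\end{lemma}
\begin{proof}
The kernel is at most $|1-Z|^{-3/4}+|1+Z|^{-3/4}$. By the symmetry $z\mapsto-z$ it suffices to treat the first term. By \eqref{chart}, its bilinear form on $f,g$ is a constant times the bilinear form of Lemma \ref{flat} on $|\eta|^{-9/4}f$ and $|\eta|^{-9/4}g$. The norm of $|\eta|^{-9/4}f$ in $L^{4/3}(\Rm^3)$ equals $\|f\|_{L^{4/3}(\Sigma)}$.
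\end{proof}

\subsection{The explicit kernels}

For $\Re\lambda>0$ and $\lambda\notin\mathbb Z$, let
\[
 4\pi g_\lambda(Z)=\left\{\begin{array}{ll}
 \dfrac{e^{-\lambda d}}{\sinh d}, & Z=\cosh d,\ d>0;\\[2ex]
 -\dfrac{\cos(\lambda(\pi-\vartheta))}{\sin(\pi\lambda)\sin\vartheta}, & Z=\cos\vartheta,\ 0<\vartheta<\pi;\\[2ex]
 0,& Z<-1.\end{array}\right.
\]

\begin{lemma}\label{resolvent}
For every $z'\in\Sigma$ we have $(A-\lambda^2)\,g_\lambda(\langle\cdot,z'\rangle)=\delta_{z'}$ in $\mathcal D'(\Sigma)$.
\end{lemma}
\begin{proof}
On functions of $Z$ the operator $A$ acts as $(Z^2-1)\partial_Z^2+3Z\partial_Z+1$. In particular it sends $f(d)/\sinh d$ to $f''(d)/\sinh d$, and $f(\vartheta)/\sin\vartheta$ to $-f''(\vartheta)/\sin\vartheta$. So $g_\lambda$ solves the ordinary differential equation $Ag=\lambda^2g$ for $Z\neq\pm1$.

There are functions $p,q$, analytic near $Z=1$, with $p(1)=1$ and
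\[
 \frac{\cosh\lambda d}{\sinh d}=\frac{p(Z)}{\sqrt{2(Z-1)}},\qquad
 \frac{\cos\lambda\vartheta}{\sin\vartheta}=\frac{p(Z)}{\sqrt{2(1-Z)}},\qquad
 \frac{\sinh\lambda d}{\sinh d}=q(Z),\qquad\frac{\sin\lambda\vartheta}{\sin\vartheta}=q(Z).
\]
Therefore
\begin{align*}
 4\pi g_\lambda&=(2(Z-1))_+^{-1/2}p(Z)-\cot(\pi\lambda)\,(2(1-Z))_+^{-1/2}p(Z)-q(Z)&&\hbox{near }Z=1;\\
 4\pi g_\lambda&=-(\sin\pi\lambda)^{-1}(2(1+Z))_+^{-1/2}p(-Z)&&\hbox{near }Z=-1.
\end{align*}
The distributions $x_+^b$ with half-integer $b$ obey the usual rules for differentiation and for multiplication by $x$. So each term solves the ordinary differential equation in the sense of distributions, and hence so does $g_\lambda$ on all of $\Rm$. The map $z\mapsto Z$ is a submersion except at $z=\pm z'$. Thus $\nu=(A-\lambda^2)g_\lambda(Z)-\delta_{z'}$ is supported in $\{z',-z'\}$.

By Lorentz invariance we may assume $(\eta',a')=(1,0)$. In $2+1$ dimensions, $(\eta^2-|a|^2)_+^{-1/2}$ is $2\pi$ times the sum of the forward and backward fundamental solutions of the wave operator. The function $(|a|^2-\eta^2)_+^{-1/2}$ is $2\pi$ times the kernel of $\cos(\eta\sqrt{-\Delta})/\sqrt{-\Delta}$, so it solves the homogeneous equation. Both are locally integrable. By \eqref{chart} and \eqref{conf}, near $z'$ we have
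\[
 (A-\tfrac14)(2(Z-1))_+^{-1/2}=4\pi\delta_{z'},\qquad (A-\tfrac14)(2(1-Z))_+^{-1/2}=0 .
\]
By symmetry $(A-\frac14)(2(1+Z))_+^{-1/2}=0$ near $-z'$. Near each of the points $\pm z'$, the function $g_\lambda(Z)$ differs from the corresponding combination of these model functions by a bounded function. Hence $\nu=Ab_1+b_2$ there, with $b_1$ bounded and $b_2$ integrable. Test this against a monomial times a cut-off at scale $\eps$ around the point. Since $\dim\Sigma=3$, the right side gives $O(\eps)+o(1)$. A distribution supported at a point with this property is zero.
\end{proof}

For $X,X'\in\Omega_0$ put $\tau=\sigma'-\sigma=\log(\rho'/\rho)$, and write $Z=\cos\vartheta$ when $|Z|<1$. For $n\geq0$ we define
\begin{align*}
 \Db h(X)&=\frac1{2\pi}\int_{\rho'>\rho}\delta(\langle X-X',X-X'\rangle)\,h(X')\,dX';\\
 \Kb_nh(X)&=\Db h(X)+\frac1{4\pi^2}\int_{|Z|<1}\Re\Big[\frac{e^{n(\tau+i\vartheta)}}{1-e^{\tau+i\vartheta}}\Big]\frac{h(X')\,dX'}{\rho\rho'\sin\vartheta};\\
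 \Pb_nh(X)&=\frac1{4\pi^2}\int_{|Z|<1}e^{n\tau}\cos(n\vartheta)\,\frac{h(X')\,dX'}{\rho\rho'\sin\vartheta}.
\end{align*}
All integrals are over $X'\in\Omega_0$. Clearly
\begin{equation}\label{step}
 \Kb_n=\Kb_{n+1}+\Pb_n,
\end{equation}
and $\Pb_nh$ is homogeneous of degree $-n-1$.

\begin{lemma}\label{inverse}
If $n\geq1$ and $h\in C_c^\infty(\Omega_0)$, then $\Box\Kb_nh=h$ in $\Omega_0$.
\end{lemma}
\begin{proof}
Let $\kappa=n-1/2$, $H=\rho^3h$ and $\hat H(\lambda,z)=\int e^{\lambda\sigma}H(\sigma,z)\,d\sigma$. On the line $\Re\lambda=\kappa$, the function $\hat H$ decreases rapidly and $|g_\lambda|\lesssim|Z^2-1|^{-1/2}$. By Lemma \ref{resolvent},
\[
 \phi(\sigma,z)=\frac1{2\pi i}\int_{\Re\lambda=\kappa}e^{-\lambda\sigma}\int_\Sigma g_\lambda(Z)\hat H(\lambda,z')\,dz'\,d\lambda
\]
solves $(A-\partial_\sigma^2)\phi=H$. We check that $\phi=\rho\Kb_nh$ by integrating first in $\lambda$. Note that $\rho\cdot h\,dX'/(\rho\rho')=H\,d\sigma'dz'$.

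The region $Z>1$ contributes $\int H(\sigma+d,z')(4\pi\sinh d)^{-1}dz'$. This equals $\rho\Db h$, because $\langle X-X',X-X'\rangle=2\rho\rho'(\cosh\tau-Z)$. In the region $|Z|<1$ we use
\[
 \frac1{2\pi i}\int_{\Re\lambda=\kappa}e^{\lambda\tau}\,\frac{\cos(\lambda(\pi-\vartheta))}{\sin\pi\lambda}\,d\lambda=-\frac1\pi\Re\Big[\frac{e^{n(\tau+i\vartheta)}}{1-e^{\tau+i\vartheta}}\Big].
\]
For $\tau<0$ this follows by moving the contour to the right, which gives $-\pi^{-1}\sum_{m\geq n}e^{m\tau}\cos m\vartheta$. The integrand is $O(e^{-\vartheta|\Im\lambda|})$, so both sides are real analytic in $\tau$ and the identity holds for all $\tau$.
\end{proof}

\subsection{The Carleman estimate}

\begin{proposition}\label{bounds}
The estimate \eqref{carleman} holds with an absolute constant $C_0$. Moreover, for $n\geq0$ and $j,k\in\mathbb Z$,
\begin{align}
 \|\one_{S_k}\Kb_{n+1}\one_{S_j}\|_{L^{4/3}\to L^4}&\lesssim_n 2^{n(j-k)}\min\{1,2^{j-k}\};\label{Kshell}\\
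 \|\one_{S_k}\Pb_n\one_{S_j}\|_{L^{4/3}\to L^4}&\lesssim_n2^{n(j-k)}.\label{Pshell}
\end{align}
In particular $\Kb_n$, $\Kb_{n+1}$ and $\Pb_n$ are bounded from $\Nc_n$ to $\Xc_n$, and
\begin{equation}\label{littleo}
 \lim_{k\to+\infty}2^{nk}\|\Kb_{n+1}h\|_{L^4(S_k)}=0,\qquad h\in\Nc_n .
\end{equation}
\end{proposition}
\begin{proof}
The kernel of $\Db$ is supported in $\{\rho'>\rho\}$ and dominated by $E$. So $\rho^\kappa|\Db h|\leq E*(\rho^\kappa|h|)$ for all $\kappa\geq0$, and $\one_{S_k}\Db\one_{S_j}=0$ for $j<k$. By \eqref{str4}, $\Db$ satisfies both \eqref{carleman} and \eqref{Kshell}.

Next, $|1-e^{\tau+i\vartheta}|^2=4e^\tau(\sinh^2(\tau/2)+\sin^2(\vartheta/2))$. For $|\tau|\leq1$ the last bracket is $\gtrsim|\tau|\sin\vartheta$, and for $|\tau|\geq1$ it is $\gtrsim e^{|\tau|}$. As an operator from $H$ to $\phi$, the kernel of $\Kb_n-\Db$ is therefore bounded by
\[
 C\,e^{(n-1/2)\tau}\,m(\tau)\,|1-Z^2|^{-3/4},\qquad m(\tau)=(1+|\tau|^{-1/2})e^{-|\tau|/2},
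\]
where $C$ is absolute. The weight $\rho^{n-1/2}$ cancels the factor $e^{(n-1/2)\tau}$, and $m(\tau)\lesssim|\tau|^{-1/2}$. Lemma \ref{positive} and the Hardy--Littlewood--Sobolev inequality in $\sigma$ give \eqref{carleman}.

On $S_k\times S_j$ we have $\tau=(j-k)\log2+O(1)$, so the same argument gives \eqref{Kshell}. The kernel of $\Pb_n$ is bounded by $e^{n\tau}|1-Z^2|^{-3/4}$, which gives \eqref{Pshell}. The remaining claims follow from \eqref{step} and dominated convergence.
\end{proof}

By density, Lemma \ref{inverse} and \eqref{step} show that $\Box\Pb_nh=0$ in $\Omega_0$ for $n\geq1$ and $h\in\Nc_n$. To handle large potentials we also need an $L^2$ bound. It rests on a Liouville lemma.

\begin{lemma}\label{liouville}
Let $\kappa>1/2$ be a non-integer. If $\Phi\in L^4(\Rm\times\Sigma)+L^2(\Rm\times\Sigma)$ and $(A-(\partial_\sigma-\kappa)^2)\Phi=0$, then $\Phi=0$.
\end{lemma}
\begin{proof}
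Let $f(\sigma,y)=\cosh y\int_{\Sp}\Phi\Upsilon\,d\theta$, where $\Upsilon$ is a spherical harmonic of degree $\ell$. Then $(A_\ell-(\partial_\sigma-\kappa)^2)f=0$ and $f\in L^2(\Rm^2)+(\cosh y)^{1/2}L^4(\Rm^2)$. For real $\xi$, the number $(\kappa+i\xi)^2$ is not in the spectrum of $A_\ell$. Given $a,b\in C_c^\infty(\Rm)$, define
\[
 \Theta(\sigma,y)=\int_\Rm e^{i\xi\sigma}a(\xi)\,\big[(A_\ell-(\kappa+i\xi)^2)^{-1}b\big](y)\,d\xi .
\]
For large $|y|$ the bracket is a multiple of the decaying solution described in Subsection 4.1, and the multiple is smooth in $\xi$. Two integrations by parts in $\xi$ show that $\Theta$ and its derivatives are $O((1+|\sigma|)^{-2}(1+|y|)^2e^{-\kappa|y|})$. Since $\kappa>1/2$, we may use $\Theta$ as a test function in the equation for $f$. This gives
\[
 0=\iint f\,(A_\ell-(\partial_\sigma+\kappa)^2)\Theta\,d\sigma\,dy=\iint f(\sigma,y)\,b(y)\Big(\int e^{i\xi\sigma}a(\xi)\,d\xi\Big)d\sigma\,dy .
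\]
As $a$ and $b$ are arbitrary, $f=0$.
\end{proof}

\begin{proposition}\label{vanish}
For every $B>0$ there is $\eps(B)>0$ with the following property. Suppose that
\[
 \|V\|_{L^2(\Omega_0)}\leq B,\qquad\|V\one_{\rho^2|V|>M}\|_{L^2(\Omega_0)}\leq\eps(B),\qquad N\geq 8M+2 ,
\]
where $M>0$ and $N$ is an integer. If $\rho^{N-1/2}w\in L^4(\Omega_0)$ and $w=\Kb_N(Vw)$, then $w=0$.
\end{proposition}
\begin{proof}
Let $\kappa=N-1/2$, and let $\mathbf L$ be the operator on $\Rm\times\Sigma$ that sends $\rho^{\kappa+3}h$ to $\rho^{\kappa+1}\Kb_Nh$. By \eqref{carleman} its norm from $L^{4/3}$ to $L^4$ is at most $C_0$. By Lemma \ref{inverse} it is a right inverse of $A-(\partial_\sigma-\kappa)^2$ on $C_c^\infty$.

For real $\xi$ and $\mu\in(-\infty,0]\cup\{1,4,9,\dots\}$, factoring the difference of squares gives $|(\kappa+i\xi)^2-\mu|\geq\kappa/2$. So the Fourier transform in $\sigma$ and the spectral theorem for the operators $A_\ell$ produce another right inverse, whose norm on $L^2$ is at most $2/\kappa$. By Lemma \ref{liouville} the two agree on $C_c^\infty$. Hence $\|\mathbf Lf\|_{L^2}\leq 4N^{-1}\|f\|_{L^2}$ for $f\in L^2\cap L^{4/3}$.

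Put $\tilde V=\rho^2V$ and $g=|\tilde V|^{1/2}\rho^{\kappa+1}w\in L^2(\Rm\times\Sigma)$. Then
\[
 g=|\tilde V|^{1/2}\,\mathbf L\big(|\tilde V|^{1/2}\operatorname{sgn}(V)\,g\big).
\]
Split both factors $|\tilde V|^{1/2}$ according to whether $|\tilde V|\leq M$. We use the $L^2$ bound on the term with two bounded factors, and the $L^{4/3}$--$L^4$ bound on the other three. With $\eps=\eps(B)$ this gives
\[
 \|g\|_{L^2}\leq\Big(\frac{4M}N+C_0\big(2B^{1/2}\eps^{1/2}+\eps\big)\Big)\|g\|_{L^2}.
\]
For small $\eps$ the constant is less than $1$. Thus $Vw=0$, and so $w=0$.
\end{proof}

\subsection{Connection with the radiation field}

\begin{proposition}\label{TK}
If $h\in L^1L^2\cap\Nc_0$ vanishes outside $\Omega_0$, then $\Tb h=\Kb_0h$ in $\Omega_0$.
\end{proposition}
\begin{proof}
By density we may assume $h\in C_c^\infty(\Omega_0)$. Theorem \ref{radiation} shows that $G_h$ is smooth, that it is supported in $\{|s|\leq s_0\}$ for some $s_0$, and that $\int G_h\,ds=0$. In particular $\Tb h$ is bounded. Set
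\[
 \alpha=\int_0^{s_0}G_h(s,\cdot)\,ds=-\int_{-s_0}^0G_h(s,\cdot)\,ds .
\]
Let $(x,t)\in\Omega_0$ with $|x|$ large. If $t\geq0$, then $\Tb h$ coincides there with the free wave of profile $\one_{s>0}G_h$. By \eqref{superpose},
\[
 |x|\,\Tb h(x,t)=\int_0^{s_0}\Mb_{(s-t)/|x|}[G_h(s,\cdot)]\Big(\frac x{|x|}\Big)ds=|x|\,\Wb\alpha(x,t)+O(|x|^{-1}).
\]
Here we used that $p\mapsto\Mb_pg$ is Lipschitz on $[-1,1]$ for smooth $g$, since $|P_\ell'|\leq\ell^2$. If $t\leq0$, the profile $-\one_{s<0}G_h$ gives the same conclusion. Hence $|\Tb h-\Wb\alpha|\lesssim\min\{|x|^{-1},|x|^{-2}\}$ in $\Omega_0$, and so $\rho^{3/4}(\Tb h-\Wb\alpha)\in L^4(\Omega_0)$. By \eqref{Kshell} also $\rho^{3/4}\Kb_1h\in L^4(\Omega_0)$. Lemma \ref{liouville} with $\kappa=3/4$ now yields $\Tb h-\Wb\alpha=\Kb_1h$.

It follows that $\Tb h-\Kb_0h=\Wb\alpha-\Pb_0h$. The left side is $\Tb h-\Kb_1h-\Pb_0h$, and the right side is homogeneous of degree $-1$. Fix a compact set $K\subset\Omega_0$. The $L^4$ norm of the right side on $2^kK$ does not depend on $k$. We claim that the norm of the left side tends to zero as $k\to-\infty$. This is true for $\Tb h$, which is bounded. The term $\Db h$ vanishes near the origin, because the origin is spacelike separated from the support of $h$. Finally, the kernel bound in the proof of Proposition \ref{bounds} also holds for $n=0$, and it gives $\|(\Kb_0-\Db)h\|_{L^4(S_k)}=O(2^k)$. Therefore $\Tb h=\Kb_0h$.
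\end{proof}

\section{The Characteristic Function}

This section proves Theorem \ref{main1}. We treat free waves first, then linear equations with a potential, and finally the nonlinear problem.

\subsection{Free waves}

\begin{lemma}\label{Wlemma}
The maps $\Wb:L^2(\Sp)\to\Xc_0$ and $\Wb^*:\Nc_0\to L^2(\Sp)$ are bounded, $\Wb$ is injective, and $\Pb_0=\frac12\Wb\Wb^*$.
\end{lemma}
\begin{proof}
The product formula for Legendre polynomials reads
\[
 P_\ell(p)P_\ell(p')=\frac1\pi\int_{-1}^1P_\ell(c)\,\big((1-p^2)(1-p'^2)-(c-pp')^2\big)_+^{-1/2}\,dc,\qquad |p|,|p'|<1 .
\]
So $\Mb_p\Mb_{p'}$ has the kernel $(2\pi^2)^{-1}((1-p^2)(1-p'^2)-(\theta\cdot\theta'-pp')^2)_+^{-1/2}$. Take $p=-t/|x|$ and $p'=-t'/|x'|$, and divide by $|x||x'|$. We find that the kernel of $\Wb\Wb^*$ is
\[
 \frac1{2\pi^2}\big(\rho^2\rho'^2-\langle X,X'\rangle^2\big)_+^{-1/2}=\frac{\one_{|Z|<1}}{2\pi^2\rho\rho'\sin\vartheta}.
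\]
Thus $\Wb\Wb^*=2\Pb_0$ on $C_c^\infty(\Omega_0)$. By \eqref{Pshell}, $\|\Wb^*h\|_{L^2}^2=2\int h\,\Pb_0h\lesssim\|h\|_{\Nc_0}^2$. The bound for $\Wb$ follows by duality. Injectivity is clear from the expansion in spherical harmonics.
\end{proof}

\begin{lemma}\label{freeasym}
Let $w^L$ be a free wave whose profile $G$ is supported in $\{|s|\leq R\}$, and let $g=\int G\,ds$. Then $w^L\in\Xc_0$ and $\|w^L-\Wb g\|_{L^4(S_k)}\to0$ as $k\to+\infty$. If $G=(2R)^{-1}\one_{|s|<R}\,g$, then $\|w^L\|_{\Xc_0}\lesssim\|g\|_{L^2}$ uniformly in $R$.
\end{lemma}
\begin{proof}
We may assume $R>0$. If $g=0$, then $|\partial_s|^{-1/2}G\in L^2$. So $w^L\in L^4(\Rm^4)$ by \eqref{str4}, and the claims hold. By linearity it remains to treat $G=(2R)^{-1}\one_{|s|<R}\,g$.

Use the coordinates $r=|x|$, $p=-t/r$, $\theta=x/r$. Then
\[
 \|w\|_{L^4(S_k)}^4=\int_{\Sp}\int_{-1}^1\int_{2^k\leq r\sqrt{1-p^2}<2^{k+1}}|rw|^4\,\frac{dr}r\,dp\,d\theta .
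\]
Let $f(p,\theta)=\Mb_pg(\theta)$, extended by zero for $|p|>1$. Lemma \ref{Wlemma} says that $\|f\|_{L^4}\lesssim\|g\|_{L^2}$. By \eqref{superpose}, $rw^L$ is the mean of $f(\cdot,\theta)$ over $[p-R/r,\,p+R/r]$. It is dominated by the Hardy--Littlewood maximal function of $f$ in the variable $p$, and it tends to $f=r\Wb g$ for almost every $(p,\theta)$ as $r\to\infty$. The maximal theorem and dominated convergence finish the proof.
\end{proof}

\subsection{Linear equations with a potential}

\begin{lemma}\label{linasym}
Let $w^L$ and $g$ be as in Lemma \ref{freeasym}, and let $V\in\Vc$. If $w\in Y$ satisfies $w=w^L+\Tb(Vw)$, then $w\in\Xc_0$ and $w=w^L+\Kb_0(Vw)$ in $\Omega_0$. Moreover
\[
 \lim_{k\to+\infty}\|w-\Wb\alpha\|_{L^4(S_k)}=0,\qquad\hbox{where}\quad\alpha=g+\tfrac12\Wb^*(Vw).
\]
If $\|V\|_\Vc$ is below an absolute constant, then $\|w\|_{\Xc_0}\leq2\|w^L\|_{\Xc_0}$.
\end{lemma}
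\begin{proof}
Write $V=V_1+V_2$, where $V_1$ is bounded with compact support in $\Omega_0$ and $\|V_2\|_\Vc$ is small. By \eqref{holder} and Propositions \ref{bounds} and \ref{TK}, the map $f\mapsto\chi_0\Tb(V_2f)$ has norm at most $1/2$ both on $Y$ and on $Y\cap\Xc_0$. Since $V_1w\in L^1L^2\cap\Nc_0$, the right side of
\[
 w-\Tb(V_2w)=w^L+\Tb(V_1w)
\]
lies in $Y\cap\Xc_0$. The Neumann series shows that $w\in\Xc_0$. So $h=Vw\in\Nc_0$, and
\[
 w=w^L+\Kb_0h=w^L+\tfrac12\Wb\Wb^*h+\Kb_1h .
\]
The limit follows from Lemma \ref{freeasym} and \eqref{littleo}. The last claim follows from $\|\Kb_0h\|_{\Xc_0}\lesssim\|V\|_\Vc\|w\|_{\Xc_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(a)]
The existence of $\alpha$ follows from Lemmas \ref{potential} and \ref{linasym}. For uniqueness, note that the sets $2^{-k}(S_k\cap\Omega_R)$ increase to $S_0$. So the limit determines the homogeneous function $\Wb\alpha$, and $\Wb$ is injective.
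\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{main1}(b)]
For large $R$ the norm $\|\chi_Rw_L\|_Y$ is small. The contraction principle then solves $u=w_L+\Tb(\chi_RF(u))$, and $u\in\Ac_R(w_L)$ by Lemma \ref{Tlemma}.

Now let $v\in\Ac_R(w_L)$ and $\alpha\in L^2(\Sp)$, and let $\eps=\eps(\gamma)$ be small. By Lemma \ref{potential} we can choose $R'>R$ with $\|\chi_{R'}v\|_\Ec\leq\eps$ and $\|\alpha\|_{L^2}\leq\eps\sqrt{R'}$. Let $\mathcal B$ be the ball $\{\|g\|_{L^2}\leq2\|\alpha\|_{L^2}\}$. For $g\in\mathcal B$, the free wave $w^L_g$ with profile $(2R')^{-1}\one_{|s|<R'}\,g$ has data of norm at most $2\eps$. By the contraction principle the equation
\[
 w_g=w_g^L+\Tb h_g,\qquad h_g=\chi_{R'}\big(F(v+w_g)-F(v)\big),
\]
has a unique solution with $\|w_g\|_\Ec\leq C\eps$. For $g=0$ the solution is zero. The function $u_g=v+w_g$ belongs to $\Ac_{R'}(w_L)$, and Lemma \ref{linasym} gives $\alpha(u_g,v)=g+\frac12\Wb^*h_g$.

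For $g,g'\in\mathcal B$ we have $h_g-h_{g'}=V(w_g-w_{g'})$ with $\|V\|_\Vc\lesssim\gamma\eps^4$. The last claims of Lemmas \ref{freeasym} and \ref{linasym} give $\|w_g-w_{g'}\|_{\Xc_0}\lesssim\|g-g'\|_{L^2}$. Hence
\[
 \|\Wb^*(h_g-h_{g'})\|_{L^2}\lesssim\gamma\eps^4\|g-g'\|_{L^2}.
\]
So $g\mapsto\alpha-\frac12\Wb^*h_g$ is a contraction of $\mathcal B$. Its fixed point satisfies $\alpha(u_g,v)=\alpha$.
\end{proof}

\section{Classification in the Full Exterior Region}

In this section $R=0$. If $u,v\in\Ac_0(w_L)$ and $w=u-v$, then \eqref{diffeq} reads $w=\Tb(Vw)$. By Lemma \ref{linasym},
\begin{equation}\label{start}
 w\in\Xc_0,\qquad w=\Kb_0(Vw).
\end{equation}

\subsection{The leading term}

\begin{lemma}\label{upgrade}
Let $n\geq0$, $V\in\Vc$ and $w\in\Xc_n$. If $w=\Kb_{n+1}(Vw)$, then $w\in\Xc_{n+1}$.
\end{lemma}
\begin{proof}
Let $a_k=\|w\|_{L^4(S_k)}$ and $b_k=\|V\|_{L^2(S_k)}$. For $L>0$ put $\omega_k=2^{nk}\min\{2^k,L\}$. Then $\sup_k\omega_ka_k$ is finite, and
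\[
 \frac{\omega_k}{\omega_j}\,2^{n(j-k)}\min\{1,2^{j-k}\}\leq1 .
\]
So \eqref{Kshell} gives $\omega_ka_k\leq C_n\sum_jb_j\omega_ja_j$. Choose $J$ with $C_n\sum_{j>J}b_j\leq1/2$ and absorb the terms with $j>J$. We obtain
\[
 \sup_k\omega_ka_k\leq 2^{J+1}C_n\|V\|_\Vc\|w\|_{\Xc_n}.
\]
This bound does not depend on $L$, and we let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(a)]
Let $w=u-v\neq0$ and $h=Vw$. Suppose that for some $n\geq0$
\begin{equation}\label{induct}
 w\in\Xc_n,\qquad w=\Kb_nh .
\end{equation}
This holds for $n=0$ by \eqref{start}. Then $h\in\Nc_n$ and $w=\Pb_nh+\Kb_{n+1}h$. If $\Psi=\Pb_nh\neq0$, then \eqref{littleo} is the desired limit. If $\Pb_nh=0$, then Lemma \ref{upgrade} gives \eqref{induct} with $n+1$ in place of $n$.

Since $V\in L^2$, the assumptions of Proposition \ref{vanish} hold for some $B$, $M$ and $N$. If the induction reached $n=N$, we would have $w\in\Xc_0\cap\Xc_N$. This would imply $\rho^{N-1/2}w\in L^4(\Omega_0)$, and so $w=0$. Therefore the induction stops at some $n<N$. The pair $(n,\Psi)$ is unique because $\|\Psi\|_{L^4(S_k)}=2^{-nk}\|\Psi\|_{L^4(S_0)}$.

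It remains to prove \eqref{Psi}. For $n=0$ it follows from Lemma \ref{Wlemma}. For $n\geq1$, write $\Psi=\rho^{-n-1}\psi(z)$ with $\psi\in L^4(\Sigma)$. Since $\Box\Psi=0$, we have $A\psi=n^2\psi$. Each component $f=\cosh y\int\psi\Upsilon\,d\theta$ then satisfies $A_\ell f=n^2f$ and $\int|f|^4\cosh^{-2}y\,dy<\infty$. At each end, a nonzero solution of this equation behaves like $e^{n|y|}$ or like $e^{-n|y|}$, and the integral condition excludes the first case. So $f$ is zero or an eigenfunction of $A_\ell$. This gives \eqref{Psi}, because $\rho\cosh y=|x|$, $\tanh y=t/|x|$, and $P^{(n)}_\ell$ is even or odd.
\end{proof}

\subsection{Local structure}

\begin{proof}[Proof of Theorem \ref{main2}(b)]
Fix $u_*\in\Ac_0(w_L)$. Split the time axis into finitely many intervals on which $\chi_0u_*$ is small in $Y$, and apply \eqref{str} on each. This standard argument shows that, for $u,v$ in a small neighbourhood $\mathcal U$ of $u_*$,
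\begin{equation}\label{stab}
 \|u-v\|_Y+\|u-v\|_{L^8(\Rm^4)}\lesssim_{u_*}\|\vec u(0)-\vec v(0)\|_\Hc .
\end{equation}
The potential associated with $w=u-v$ satisfies $|V|\leq V_*+V'$, where
\[
 V_*=16\gamma\chi_0u_*^4,\qquad V'=8\gamma\chi_0\big((u-u_*)^4+(v-u_*)^4\big).
\]
By shrinking $\mathcal U$ we can make $V'$ as small as we like in $L^2\cap L^{5/4}L^{5/2}$.

\paragraph{Step 1} We bound the order. We have
\[
 |V|\one_{\rho^2|V|>M}\leq2V_*\one_{\rho^2V_*>M/2}+2V'.
\]
Take $B=\|V_*\|_{L^2}+1$, then $M$ large and $\mathcal U$ small. Proposition \ref{vanish} then applies with the same $N$ to all pairs in $\mathcal U$. By the proof of part (a), all orders are less than $N$.

\paragraph{Step 2} We construct the embedding. There are a ball $K\subset\Rm^4$ and a constant $M'$, depending only on $u_*$ and $\gamma$, with the following property when $\mathcal U$ is small. We can write $V=V_1+V_2$, where $|V_1|\leq M'\one_K$ and $V_2$ is small in $L^{5/4}L^{5/2}$. In the identity $w=\Tb(V_1w)+\Tb(V_2w)$ we absorb the last term, and obtain
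\[
 \sup_t\|\vec w(t)\|_\Hc+\|w\|_Y\leq C\|w\|_{L^2(K)} ,
\]
where $C$ does not depend on $u,v\in\mathcal U$. By Rellich's theorem, for every $\delta>0$ there is a projection $\mathbf P$ of finite rank on $L^2(K)$ with $\|f\|_{L^2(K)}\leq\|\mathbf Pf\|_{L^2}+\delta\|f\|_{H^1(K)}$. Also $\|w\|_{H^1(K)}\lesssim_K\sup_t\|\vec w(t)\|_\Hc$. For small $\delta$ we conclude that $\|\vec w(0)\|_\Hc\leq2C\|\mathbf Pw\|_{L^2}$. The reverse inequality, with another constant, follows from \eqref{stab}. So $u\mapsto\mathbf Pu$ is bi-Lipschitz on $\mathcal U$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Let $w=u-v$. For large $r$ the potential $\chi_rV$ is small in $L^{5/4}L^{5/2}$, so \eqref{strext} gives $\|\chi_rw\|_Y\lesssim\|\vec w(0)\|_{\Hc_r}$. Choose $c>0$ and a compact set $K\subset\Omega_c$ with $\|\Psi\|_{L^4(K)}>0$. For large $\lambda$, Theorem \ref{main2} and H\"older's inequality give
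\[
 \lambda^{-n}\lesssim\|w\|_{L^4(\lambda K)}\lesssim\lambda^{1/2}\|\chi_{c\lambda}w\|_Y\lesssim\lambda^{1/2}\|\vec w(0)\|_{\Hc_{c\lambda}} .
\]
This is the first claim.

For the second, note that $Q\in\Ac_0(0)$, since its speed is less than $1$. Suppose that $\|\vec u(t)\|_{\Hc_{|t|}}$ has infimum zero on both half-lines. By \eqref{strext} and a continuity argument, once this quantity is small it stays small as $|t|$ increases. Hence $u\in\Ac_0(0)$. Since $u\neq Q$, their data differ, and the first claim contradicts the rapid decay.
\end{proof}

\section{Non-uniqueness in Smaller Exterior Regions}

\subsection{A real solution supported in a tube}

\begin{proposition}\label{tube}
Let $T,r_0,\eps>0$, and let $q\in C^\infty(\Rm^4)$ be nonnegative. There are real functions $w,V\in C^\infty(\Rm^3\times[-T,T])$, supported in $\{|x-te_2|\leq r_0\}$, such that
\[
 \Box w=(q+V)w,\qquad w(0,0)\neq0,\qquad|V|\leq\eps .
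\]
\end{proposition}
\begin{proof}
By scaling we may assume $r_0=1$. In the open tube put $\mu=(1-|x-te_2|)^{-1}$. Choose smooth cut-offs $\varphi$ and $\psi$ such that
\begin{itemize}
\item $\varphi=1$ on $[-0.4,0.4]$, and $\varphi$ is supported in $[-0.6,0.6]$;
\item $\psi=1$ on $[-0.7,0.7]$, and $\psi$ is supported in $[-0.8,0.8]$.
\end{itemize}
Let $J$ be a large integer. For $j\geq J$ set $\varphi_j=\varphi(\mu-j)$ and $\psi_j=\psi(\mu-j)$, except that $\varphi_J=\psi_J=1$ where $\mu\leq J$. All of them are extended by zero outside the tube. Let $\lambda_j=2^j$. We call a sequence of functions \emph{negligible} if each of its $C^\nu$ norms is $O(\lambda_j^{-N})$ for every $N$. All estimates below are uniform in $J$.

\paragraph{Step 1} We construct one wave for each $j$. Write $\lambda=\lambda_j$, $k=\sqrt{\lambda^2+1}$, $\Theta=kx_2-\lambda t$ and $\Lambda=e^{x_1+i\Theta}$. Then $\Box\Lambda=0$ and
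\[
 (\Box-q)(\Lambda a)=\Lambda\big(-2i\lambda(\partial_t+\partial_2)a+La\big),\qquad L=\Box-q-2\partial_1-2i(k-\lambda)\partial_2 .
\]
Let $a_0=\varphi_j$, which is annihilated by $\partial_t+\partial_2$. Define $a_{m+1}$ by
\[
 2i(\partial_t+\partial_2)a_{m+1}=La_m,\qquad a_{m+1}|_{t=0}=0 .
\]
Each $a_m$ is supported in the support of $\varphi_j$, and each of its $C^\nu$ norms grows at most polynomially in $j$. The sum $a=\sum_{m\leq M}\lambda^{-m}a_m$ satisfies $(\Box-q)(\Lambda a)=\lambda^{-M}\Lambda La_M$. For fixed $M\geq2$ and large $j$ we therefore have
\[
 \|a-a_0-\lambda^{-1}a_1\|_{C^M}\leq\lambda^{-3/2},\qquad\|(\Box-q)(\Lambda a)\|_{C^{\lfloor M/4\rfloor}}\leq\lambda^{-M/2}.
\]
Choose $M=M_j\to\infty$ so slowly that these bounds hold for all large $j$. Let $b_j$ be the solution of $(\Box-q)b_j=0$ with the same Cauchy data as $\Re(\Lambda a)$. By energy estimates and Sobolev embedding, $b_j-\Re(\Lambda a)$ is negligible. In particular $b_j$ is negligible outside the support of $\varphi_j$, and each $C^\nu$ norm of $b_j$ is bounded by a power of $\lambda_j$.

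\paragraph{Step 2} Let $\Gamma(b)=|\nabla b|^2-b_t^2$. We show that $\Gamma(b_j)$ is bounded below where $|\mu-j|<0.4$. In that region $a_0=1$ and $(\partial_t+\partial_2)a_1=iq/2$, and $a_1$ is bounded in $C^1$ uniformly in $j$. Since $k-\lambda=(2\lambda)^{-1}+O(\lambda^{-3})$, we get
\begin{align*}
 \partial_1b_j&=e^{x_1}\cos\Theta+O(\lambda^{-1}),& (\partial_2-\partial_t)b_j&=-2\lambda e^{x_1}\sin\Theta+O(1),\\
 \partial_3b_j&=O(\lambda^{-1}),& (\partial_2+\partial_t)b_j&=-\frac{1+q}{2\lambda}e^{x_1}\sin\Theta+O(\lambda^{-3/2}).
\end{align*}
Because $q\geq0$ and $|x_1|\leq1$, it follows that for large $j$
\begin{equation}\label{nondeg}
 \Gamma(b_j)=e^{2x_1}(1+q\sin^2\Theta)+O(\lambda^{-1/2})\geq\tfrac1{10}.
\end{equation}

\paragraph{Step 3} We add the waves. Let $\eps_j=2^{-j^2}$ and $\tilde w=\sum_{j\geq J}\eps_j\psi_jb_j$. This function is smooth and supported in the tube, and $\tilde w(0,0)=\eps_J$. The error $h=(\Box-q)\tilde w$ is supported in the disjoint zones
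\[
 I_j^\pm=\{0.7\leq\pm(\mu-j)\leq0.8\},\qquad j\geq J,
\]
where $I_J^-$ is omitted. Near $I_j^\pm$ only the terms with indices $j$ and $j'=j\pm1$ are present. There $b_j$ is negligible, $|\mu-j'|<0.4$ and $\psi_{j'}=1$. Also $\eps_j/\eps_{j'}\leq2\lambda_j^2$. So on $I_j^\pm$ both $\eps_{j'}^{-1}\tilde w-b_{j'}$ and $\eps_{j'}^{-1}h$ are negligible. By \eqref{nondeg}, $\Gamma(\tilde w)\geq\eps_{j'}^2/20$ on this zone if $J$ is large.

\paragraph{Step 4} We correct $\tilde w$ so that the error vanishes on its nodal set. Let $g=h/(2\Gamma(\tilde w))$ on the zones and $g=0$ elsewhere. This function is smooth in the open tube, and $\eps_{j'}g$ is negligible on $I_j^\pm$. Put $w=\tilde w+g\tilde w^2$. Since $\Box(\tilde w^2)=2\tilde w\Box\tilde w-2\Gamma(\tilde w)$, the term $h$ cancels, and
\[
 (\Box-q)w=\tilde w\,\big[\tilde w(\Box g-qg)+4(g_t\tilde w_t-\nabla g\cdot\nabla\tilde w)+2g\Box\tilde w\big].
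\]
Let $V$ be the bracket divided by $1+g\tilde w$. Both the bracket and $g\tilde w$ vanish outside the zones and are negligible on them. So, for large $J$, the functions $w$ and $V$ extend smoothly by zero outside the tube, $|V|\leq\eps$, and $(\Box-q)w=Vw$. Finally $w(0,0)=\eps_J\neq0$.
\end{proof}

\subsection{The nonlinear example}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $\delta\in(0,1/4)$ be small. For $m\geq1$ consider the disjoint tubes
\[
 \mathcal T_m=\{|x-2mRe_1-te_2|\leq R/2\}.
\]
On $\mathcal T_m$ we have $|x|-|t|\leq R/2+\sqrt{4m^2R^2+t^2}-|t|$. The right side tends to $R/2$ as $|t|\to\infty$. So there is $T_m$ such that $\mathcal T_m\cap\Omega_R\subset\{|t|<T_m\}$.

Apply Proposition \ref{tube}, translated to $\mathcal T_m$, with $q=5U^4$ and $T=T_m+1$. Then cut off in time outside $[-T_m,T_m]$. We obtain $w_m,V_m\in C_c^\infty(\Rm^4)$, supported in $\mathcal T_m$, with
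\[
 \Box w_m=(5U^4+V_m)w_m\quad\hbox{in }\Omega_R,\qquad w_m(2mRe_1,0)\neq0,\qquad|V_m|\leq\delta U^4 .
\]
In particular $w_m\not\equiv0$ in $\Omega_{mR}$. After multiplying $w_m$ by a small constant we also have
\[
 |w_m|\leq\min\{\delta U,\eps(|x|)\},\qquad\|w_m\|_Y+\sup_t\|\vec w_m(t)\|_\Hc\leq2^{-m}.
\]

Let $V=\sum_mV_m$, and choose $\zeta\in C_c^\infty((-2,2))$ with $\zeta=1$ on $[-1,1]$. Define
\[
 F_1(x,t,u)=\zeta\Big(\frac{u-U}{\delta U}\Big)\Big[U^5+(5U^4+V)(u-U)-u^5\Big].
\]
On the support of $F_1$ we have $|u-U|\leq2\delta U$, and so $u\geq U/2$. There the bracket is $O(\delta^2U^5)$, and its derivative in $u$ is $O(\delta U^4)$. Hence $|F_1|\lesssim\delta|u|^5$ and $|\partial_uF_1|\lesssim\delta u^4$. For small $\delta$, $F_1$ satisfies (A) with constant $\gamma_1$.

When $|u-U|\leq\delta U$ we have $F=u^5+F_1=U^5+(5U^4+V)(u-U)$. Since $-\Delta U=U^5$ and the tubes are disjoint, $u=U+\sum_mc_mw_m$ is a smooth solution of $\Box u=F(x,t,u)$ in $\Omega_R$. Its data lie in $\Hc$ and $\chi_Ru\in Y$, so it is an exterior solution by finite speed of propagation. The energy of $U$ in $\{|x|>|t|+R\}$ tends to zero as $|t|\to\infty$. So does the energy of $\sum_mc_mw_m$, because the series converges in $\Hc$ uniformly in time and each term has compact support. Thus $u\in\Ac_R(0)$, and $|u-U|\leq\eps(|x|)$.
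\end{proof}

\end{document}
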